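\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vbst}{\cB_{r,d}}
\newcommand{\Splitt}{\overline{\mathbf{\Sigma}}_{\vec{e}}}

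\title{Rational singularities of splitting loci via $\bP^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lin's theorem that tame splitting loci have rational singularities in characteristic zero. The proof applies to all splitting types, and it does not assume normality. We pass to vector bundles with a flag at one point and run the descending induction that Seshadri and Brion used for subvarieties of flag varieties. The only cohomology computation needed is $H^1(\bP^1,\cO)=0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
By Grothendieck's theorem \cite{Gro57}, every vector bundle of rank $r$ on $\bP^1$ is isomorphic to $\cO(\vec{e})=\cO(e_1)\oplus\cdots\oplus\cO(e_r)$ for a unique sequence $e_1\leq\cdots\leq e_r$, its splitting type. In a family the splitting type jumps, and the loci where it does so are usually singular. This paper gives a short proof that, for the universal family, these singularities are rational.

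We work over an algebraically closed field $k$ of characteristic $0$. Write $\vbst$ for the stack of vector bundles on $\bP^1$ with rank $r$ and degree $d$. For a splitting type $\vec{e}$ of this rank and degree, the splitting locus $\Splitt\subseteq\vbst$ is the closure of the point $\cO(\vec{e})$, with its reduced structure. A reduced scheme $X$ has rational singularities if $\cO_X\to R\rho_*\cO_{\widetilde{X}}$ is an isomorphism for some resolution $\rho\colon\widetilde{X}\to X$. For a stack, the condition is imposed on smooth charts.

We prove the following.

\begin{theorem}\label{thm:rational}
For every splitting type $\vec{e}$, the stack $\Splitt$ has rational singularities.
\end{theorem}

This is the main theorem of Lin \cite[Theorem 1]{Lin25} when $\vec{e}$ is tame, meaning that it can be cut into two consecutive blocks, in each of which the entries differ by at most one. Rational singularities are normal and Cohen--Macaulay \cite[Theorem 5.10]{KM98}, so in characteristic $0$ we also recover these two properties of $\Splitt$, which are due to Larson, Larson and Vogt \cite{LLV25}. Lin's application to Brill--Noether theory \cite[Corollary 1]{Lin25} extends as follows.

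\begin{corollary}
Let $f\colon C\to\bP^1$ be a general cover of degree $n$ and genus $g$. Let $W^{\vec{e}}(C)$ be the preimage of $\Splitt$ under the map $\Pic_d(C)\to\cB_{n,d-g+1-n}$ sending $L$ to $f_*L$. Then every $W^{\vec{e}}(C)$ has rational singularities, and so does every irreducible component of every Brill--Noether locus $W^s_d(C)$.
\end{corollary}
\begin{proof}
The map is smooth by \cite{Lar21}, so Theorem \ref{thm:rational} gives the first claim. By semicontinuity, $W^s_d(C)$ is a finite union of loci $W^{\vec{e}}(C)$. Each of its irreducible components is therefore an irreducible component of some $W^{\vec{e}}(C)$, and is open in that locus by normality.
\end{proof}

The proof of Theorem \ref{thm:rational} is an induction, and it requires a larger class of loci. Fix a point $p\in\bP^1$. Let $\cP$ be the stack of chains
\[
  \cdots\subset E_{d-1}\subset E_d\subset E_{d+1}\subset\cdots
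\]
of rank $r$ vector bundles on $\bP^1$, where $\deg E_d=d$ and $E_{d-r}=E_d(-p)$ for all $d\in\Z$. For each $d$, remembering only $E_d$ makes $\cP$ a bundle of complete flag varieties over $\vbst$. So Theorem \ref{thm:rational} is a consequence of the next statement.

\begin{theorem}\label{thm:chains}
Every integral closed substack $X\subseteq\cP$ has rational singularities.
\end{theorem}

Here is the idea. Forgetting one step of a flag gives a $\bP^1$-bundle $\pi$ with total space $\cP$. Either $X$ is a union of fibers of $\pi$, or it maps birationally onto its image, which has rational singularities by induction on codimension. In both cases the non-rational locus of $X$ turns out to be a union of fibers of $\pi$. But any two points of $\cP$ are joined by a sequence of such fibers, for varying $\pi$. Hence the non-rational locus is empty.

Lin's proof in the tame case has several stages. It constructs a resolution by relative Quot schemes, and uses two Koszul complexes to reduce to a vanishing statement on a product of Grassmannians. That statement is proved with the Borel--Weil--Bott theorem and Littlewood--Richardson estimates, and normality is taken from \cite{LLV25}. We use none of these steps. The modular resolution and the vanishing theorem on Quot schemes \cite[Theorems 2 and 3]{Lin25} have their own interest and are not reproved here; see \cite{GLS25} for later work on the cohomology of these Quot schemes.

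Our induction is borrowed from the theory of Schubert varieties. Seshadri \cite{Ses87} used it to prove their normality. Brion extended it to rational singularities of multiplicity-free subvarieties; see \cite[Theorem 5]{Bri01}, together with the correction in \cite[Section 3, Remark 3]{Bri03}. M.~Larson \cite{Lar26} recently gave a variant for $F$-rationality. Proposition \ref{prop:bundle} below is Brion's inductive step, stated for a single $\bP^1$-bundle and proved in full. Chains are likewise a standard description of parabolic bundles and of the affine flag variety. In that language, the substacks in Theorem \ref{thm:chains} correspond to affine Schubert varieties of finite codimension. These were studied by Kashiwara and Shimozono \cite{KS09}, and Kumar and Schwede \cite{KS14} showed by Frobenius splitting that the associated Richardson varieties have rational singularities. A local comparison should therefore also derive Theorem \ref{thm:rational} from Kac--Moody theory. Our contribution is the observation that the Seshadri--Brion induction runs directly on $\cP$, with no such comparison and no combinatorics of strata.

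\medskip
\noindent\textbf{Conventions.}
Schemes and algebraic stacks are locally of finite type over $k$, and points are $k$-points. Closed subsets carry their reduced structure. A $\bP^1$-bundle is the projectivization of a vector bundle of rank two. The fiber of a $\bP^1$-bundle or a flag bundle over a point is always regarded as a scheme, and its intersection with a closed substack $Z$ means the preimage of $Z$ in that scheme.

\section{Flags and vector bundles on \texorpdfstring{$\bP^1$}{P1}}
We begin with two lemmas of linear algebra.

Let $V$ be a vector space of dimension $r$, and let $\Fl(V)$ be the variety of complete flags $0=V_0\subset V_1\subset\cdots\subset V_r=V$. Fix a flag and an index $0<i<r$. Letting $V_i$ vary while keeping the other subspaces fixed gives a curve $\bP(V_{i+1}/V_{i-1})\cong\bP^1$ in $\Fl(V)$. We call these curves \emph{lines}. An ordered basis of $V$ determines a flag, by taking the spans of its initial segments. The Bruhat decomposition says that any two flags come from two orderings of a single basis.

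\begin{lemma}\label{lem:lines}
\leavevmode
\begin{enumerate}
  \item Any two points of $\Fl(V)$ are joined by a finite sequence of lines.
  \item Let $Z\subseteq\Fl(V)$ be closed and stable under a Borel subgroup of $\GL(V)$. If $Z$ contains two points of a line, then it contains the line.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two orderings of a basis differ by a sequence of adjacent transpositions, and each of these moves the flag along a line.

(2) Let the Borel subgroup be the stabilizer of the flag $W_\bullet$, and let the line be obtained from $V_\bullet$ by varying $V_i$. Choose an ordered basis $v_1,\dots,v_r$ that gives $V_\bullet$ and can be reordered to give $W_\bullet$. Write $\{v_i,v_{i+1}\}=\{u,w\}$, where $u$ precedes $w$ in the second ordering. For $c\in k$, consider the linear map that sends $w$ to $w+cu$ and fixes the other basis vectors. It preserves $W_\bullet$, and it preserves $V_j$ for $j\neq i$. These maps act transitively on the points
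\[
  V_{i-1}+\langle w+cu\rangle,\qquad c\in k,
\]
which are all the points of the line but one. So $Z$ contains all of them. Being closed, it contains the line.
\end{proof}

\begin{lemma}\label{lem:borel}
For any vector bundle $E$ on $\bP^1$, the image of $\Aut(E)\to\GL(E|_p)$ contains a Borel subgroup.
\end{lemma}
\begin{proof}
Write $E=\cO(\vec{e})$ with $e_1\leq\cdots\leq e_r$. For $a\geq b$, a map $\cO(e_b)\to\cO(e_a)$ can take any prescribed value at $p$. So every invertible lower triangular matrix lifts to a lower triangular endomorphism of $E$. The diagonal entries of the lift are nonzero constants, so it is an automorphism.
\end{proof}

\section{A flag bundle over \texorpdfstring{$\vbst$}{the stack of vector bundles}}
We now define $\cP$ in families and establish the two properties of its closed subsets that drive the induction.

\begin{definition}
Let $T$ be a scheme, and let $D=T\times\{p\}$. A \emph{chain} over $T$ is a sequence $(\cE_d)_{d\in\Z}$ of rank $r$ vector bundles on $T\times\bP^1$, with inclusions $\cE_{d-1}\subset\cE_d$, such that for all $d$:
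\begin{itemize}
  \item $\cE_d$ has fiberwise degree $d$;
  \item $\cE_d/\cE_{d-1}$ is a line bundle on $D$;
  \item $\cE_{d-r}=\cE_d(-D)$ as subsheaves of $\cE_d$.
\end{itemize}
The quotients $\cE_d/\cE_{d-1}$ are flat over $T$, so chains pull back to chains. We write $\cP$ for the stack of chains, and $q_d\colon\cP\to\vbst$ for the map $\cE_\bullet\mapsto\cE_d$.
\end{definition}

\begin{proposition}\label{prop:flag}
For every $d$, the map $q_d$ identifies $\cP$ with the bundle of complete flags in the restriction of the universal vector bundle to $\vbst\times\{p\}$. In particular, $\cP$ is an algebraic stack locally of finite type.
\end{proposition}
\begin{proof}
A chain gives the complete flag of subbundles $\cV_j=\cE_{d-r+j}/\cE_{d-r}$ in $\cE_d|_D$, where $0\leq j\leq r$. Conversely, given $\cE_d$ and a complete flag $\cV_\bullet$ in $\cE_d|_D$, let $\cE_{d-r+j}\subseteq\cE_d$ be the preimage of $\cV_j$. Near a point of $D$, choose an equation $z$ of $D$ and a basis $s_1,\dots,s_r$ of $\cE_d$ inducing the flag. Then $\cE_{d-r+j}$ has basis $s_1,\dots,s_j,zs_{j+1},\dots,zs_r$, so it is a vector bundle of fiberwise degree $d-r+j$. Twisting these bundles by multiples of $D$ supplies the rest of the chain. The two constructions are mutually inverse and commute with base change.
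\end{proof}

For $d\in\Z$ and $0<i<r$, forgetting $\cV_i$ defines a map $\pi_{d,i}$ from $\cP$ to a bundle of partial flags over $\vbst$. We call the maps $\pi_{d,i}$ the \emph{elementary projections}. Each of them is a $\bP^1$-bundle, namely $\bP(\cV_{i+1}/\cV_{i-1})$. For fixed $d$, their fibers are exactly the lines in the fibers $\Fl(E|_p)$ of $q_d$.

\begin{proposition}\label{prop:closed}
Let $Z\subseteq\cP$ be closed.
\begin{enumerate}
  \item A fiber of an elementary projection either lies in $Z$ or meets $Z$ in at most one point.
  \item If $Z$ is a union of fibers of $\pi$ for every elementary projection $\pi$, then $Z=\emptyset$ or $Z=\cP$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The intersection of $Z$ with a fiber $\Fl(E|_p)$ of $q_d$ is closed. It is stable under $\Aut(E)$, because flags in the same orbit give isomorphic chains. Now apply Lemma \ref{lem:borel} and Lemma \ref{lem:lines}(2).

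(2) By Lemma \ref{lem:lines}(1), $Z$ is a union of fibers of $q_d$ for every $d$. Call a rank $r$ bundle $E$, of any degree, \emph{marked} if the fiber of $q_{\deg E}$ over $E$ lies in $Z$. Then all members of a chain in $Z$ are marked, and no member of a chain outside $Z$ is marked.

Let $\vec{a}\in\Z^r$ be any vector, not necessarily increasing, and obtain $\vec{b}$ by lowering one entry by $1$. Then $\cO(\vec{b})$ is the preimage in $\cO(\vec{a})$ of a coordinate hyperplane of $\cO(\vec{a})|_p$. Completing this hyperplane to a flag gives a chain containing both bundles. So $\cO(\vec{a})$ is marked if and only if $\cO(\vec{b})$ is. These steps and their inverses connect all of $\Z^r$. Hence either every bundle is marked or none is.
\end{proof}

\section{Rational singularities}
We use two general facts from characteristic $0$: every variety has a resolution of singularities \cite{Hir64}, and if the condition defining rational singularities holds for one resolution, then it holds for all \cite[Theorem 5.10]{KM98}.

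For a reduced scheme $X$, let $N(X)$ be the complement of the largest open subset that has rational singularities. By the second fact, for any resolution $\rho\colon\widetilde{X}\to X$, the set $N(X)$ is the support of the cohomology sheaves of
\[
  \cC=\operatorname{Cone}\bigl(\cO_X\to R\rho_*\cO_{\widetilde{X}}\bigr).
\]
It is closed and nowhere dense. Resolutions pull back to resolutions along smooth maps, so flat base change gives
\begin{equation}\label{eq:smooth}
  N(X')=g^{-1}N(X)\qquad\text{for every smooth map } g\colon X'\to X.
\end{equation}
Thus $N(X)$ is defined, by means of smooth charts, for a reduced algebraic stack $X$. It is again closed and nowhere dense, and it satisfies \eqref{eq:smooth}.

The next argument follows Brion \cite{Bri01,Bri03}.

\begin{proposition}\label{prop:bundle}
Let $Y$ be an integral algebraic stack with rational singularities, and let $\pi\colon P\to Y$ be a $\bP^1$-bundle. Let $X\subset P$ be an integral closed substack that meets each fiber over some nonempty open $Y^\circ\subseteq Y$ in exactly one point. Then $N(X)$ is a union of fibers of $\pi$.
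\end{proposition}
\begin{proof}
We first reduce to varieties. By \eqref{eq:smooth}, it is enough to prove the conclusion after base change along each smooth map $U\to Y$ with $U$ affine and connected. Such a $U$ has rational singularities, so it is normal and hence a variety. The base change $X_U$ is reduced. Since smooth maps are open, the preimages $U^\circ\subseteq U$ and $X_U^\circ\subseteq X_U$ of $Y^\circ$ are dense. The map $X_U^\circ\to U^\circ$ is proper and bijective. Therefore $X_U$ is irreducible and, as the characteristic is $0$, birational to $U$. So we may assume that $X\to Y$ is a proper birational map of varieties.

The fibers not contained in $N(X)$ are those over the open set $\pi(P\setminus N(X))$. Replace $Y$ by this open set. Now $N(X)\to Y$ is proper with finite fibers, hence finite, and we must show that $N(X)=\emptyset$.

Choose a resolution $\rho\colon\widetilde{X}\to X$, and regard sheaves on $X$ as sheaves on $P$. Since $\pi\rho$ is a resolution of $Y$, we have
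\[
  R\pi_*R\rho_*\cO_{\widetilde{X}}=\cO_Y.
\]
We also have $R\pi_*\cO_X=\cO_Y$. Indeed, in degree zero there are inclusions
\[
  \cO_Y\subseteq\pi_*\cO_X\subseteq\pi_*\rho_*\cO_{\widetilde{X}}=\cO_Y.
\]
For the higher degrees, $R^{\geq2}\pi_*$ vanishes on coherent sheaves because the fibers are curves, and so $R^1\pi_*\cO_X$ is a quotient of $R^1\pi_*\cO_P=0$. Thus $\cO_X\to R\rho_*\cO_{\widetilde{X}}$ becomes an isomorphism after applying $R\pi_*$, that is, $R\pi_*\cC=0$.

The coherent sheaves $\cH^n(\cC)$ have support finite over $Y$, so they have no higher direct images. It follows that
\[
  \pi_*\cH^n(\cC)=\cH^n(R\pi_*\cC)=0\qquad\text{for all } n.
\]
A nonzero coherent sheaf has nonzero pushforward under a finite map. Hence $\cH^n(\cC)=0$ for all $n$, and $N(X)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
We use induction on the codimension of $X$ in $\cP$, which is finite because it can be computed in a chart of finite type. So assume that every integral closed substack strictly containing $X$ has rational singularities. In codimension zero this assumption is vacuous.

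Let $\pi$ be an elementary projection. We claim that $N(X)$ is a union of fibers of $\pi$. Since $\pi$ is a $\bP^1$-bundle, $Y=\pi(X)$ and $P=\pi^{-1}(Y)$ are closed and integral. There are two cases.
\begin{itemize}
  \item If $X=P$, then $N(X)=\pi^{-1}N(Y)$ by \eqref{eq:smooth}.
  \item If $X\neq P$, then $P$ has rational singularities by induction, and so does $Y$ by \eqref{eq:smooth}. Each fiber over the nonempty open subset $Y^\circ=\pi(P\setminus X)$ of $Y$ meets $X$ without lying in it. By Proposition \ref{prop:closed}(1), it meets $X$ in exactly one point. The claim then follows from Proposition \ref{prop:bundle}.
\end{itemize}
By Proposition \ref{prop:closed}(2), $N(X)$ is either empty or all of $\cP$. Since it is nowhere dense in $X$, it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
The stack $\Splitt$ is integral, being the closure of a point. By Proposition \ref{prop:flag}, $q_d^{-1}(\Splitt)$ is a flag bundle over it, and so is an integral closed substack of $\cP$. Theorem \ref{thm:chains} and \eqref{eq:smooth} give
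\[
  q_d^{-1}N(\Splitt)=N\bigl(q_d^{-1}(\Splitt)\bigr)=\emptyset.
\]
As $q_d$ is surjective, $N(\Splitt)=\emptyset$.
\end{proof}

We close by showing the inductive step at the simplest singular point of a splitting locus.

\begin{example}
Let $r=2$, so that the elementary projections are the maps $q_d$. At the point $\cO(0,4)$, the locus $\overline{\mathbf{\Sigma}}_{(1,3)}$ has the singularity of a quadric cone; see \cite[Section 2.3]{Lin25}. Put $X=q_4^{-1}(\overline{\mathbf{\Sigma}}_{(1,3)})$, and project it by $q_3$ to the smooth stack $\cB_{2,3}$.

In the fiber over the dense open point $E_3=\cO(1,2)$, the bundle $E_4$ is $\cO(1,3)$ at one point and $\cO(2,2)$ elsewhere. So Proposition \ref{prop:bundle} applies. In the fiber over $E_3=\cO(0,3)$, the bundle $E_4$ is $\cO(0,4)$ at one point and $\cO(1,3)$ elsewhere. This second fiber lies in $X$ and contains smooth points of $X$, so it is disjoint from $N(X)$. Thus the vertex of the cone is a rational singularity.
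\end{example}

\end{document}
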